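\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{^{\sf T}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\title{A necessary and sufficient condition for the convergence of an
inexact ADMM with a warm-started inner solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inner solvers that can be used without error control in the alternating
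direction method of multipliers (ADMM) are characterized. The quadratic
subproblem is solved approximately, starting from the previous iterate, by a
scale invariant method that may be nonlinear. Among solvers that are strongly
monotone and nonexpansive in the energy norm, ADMM converges for all solvable
piecewise linear-quadratic convex problems if and only if the map from the
initial residual to the correction is a gradient field. The same condition is
necessary and sufficient for local convergence on general convex problems.
When it holds, the squared KKT error is $\C{O}(1/k)$ for bounded iterates,
and it decays linearly under an error bound. The conjugate gradient method
violates the condition. For any fixed number of steps or any fixed relative
tolerance, it can make ADMM diverge exponentially on a strongly convex
quadratic program, even when the condition number of the subproblem is
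arbitrarily close to one. A symmetrized variant satisfies the condition.
\end{abstract}

\section{Introduction}

This paper concerns the convex optimization problem
\begin{equation}\label{Prob}
\min\; f(x)+g(z)\quad\mbox{subject to}\quad Ax=z,
\qquad f(x)=\tfrac12 x\tr Fx+b\tr x,
\end{equation}
where $F$ is symmetric and positive semidefinite, $A$ is $N$ by $n$, and
$g:\R^N\to\R\cup\{\infty\}$ is proper, closed, and convex. Linear, quadratic,
and conic programs have this form, as do the regularized least squares
problems of imaging and statistics \cite{Boyd}. The first-order conditions
are $0\in\C{T}(x,\lambda)$, where $\C{T}$ is the maximal monotone operator
\begin{equation}\label{KKT}
\C{T}(x,\lambda)=\{(\nabla f(x)+A\tr\lambda,\;z-Ax):\lambda\in\partial g(z)\}.
\end{equation}
The set $\C{W}^*=\C{T}^{-1}(0)$ of KKT pairs is assumed to be nonempty.

An iteration of ADMM \cite{GM76} minimizes the augmented Lagrangian
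\[
\C{L}_\rho(x,z,\lambda)=f(x)+g(z)+\ip{\lambda}{Ax-z}+\tfrac{\rho}{2}\|Ax-z\|^2
\]
over $x$, then over $z$, and then updates $\lambda$. The minimization over
$x$ is a linear system whose matrix
\begin{equation}\label{Hdef}
H=F+\rho A\tr A
\end{equation}
we take to be positive definite. In large problems, this system is commonly
treated with a few steps of an iterative method started from the previous
iterate, such as Gauss--Seidel \cite{GO09} or conjugate gradients (CG)
\cite{Boyd,RF12}. The question is which inner solvers can be used in this way
without losing convergence.

Convergence is retained when the errors are summable \cite{EB92}, or when a
relative error test is combined with a correction step or an auxiliary
sequence \cite{EY17,EY18}. For the proximal point method, a constant relative
tolerance with no correction can fail when the errors are chosen freely
\cite{SS99}; this does not decide what happens for the errors that a
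particular solver makes. For the uncorrected iteration, Bredies and Sun
\cite{BS15,BS17} prove convergence with any fixed number of steps of a
\emph{linear, symmetric} method whose preconditioner dominates $H$.
Results for nonlinear solvers rely on further properties of the problem.
Liu, Xu, and Yin \cite{LXY21} allow a fixed, sufficiently large number of
inner steps under a strong convexity assumption. Song, Yuan, and Yue
\cite{SYY20} stop the inner iteration when its residual has dropped by a
factor $\tau<\sqrt2/(\sqrt2+\sqrt\rho)$, in a control problem where $f$ is
strongly convex with modulus one. For linear saddle point systems, the Uzawa
method tolerates nonlinear solvers of sufficient relative accuracy
\cite{BPV97}. To our knowledge, it has remained open whether linearity and
symmetry are needed in general, and whether enough CG steps, or a small
enough relative tolerance, will make ADMM converge.

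We show that convergence is decided by the structure of the solver. Let
$\Psi$ map the residual at the warm start to the correction that the solver
returns. Within a natural class of solvers, convergence on all problems of
piecewise linear-quadratic type, and local convergence on general convex
problems, are each equivalent to $\Psi$ being a gradient field
(Theorem~\ref{main}). Thus linearity can be dropped from the theory of
\cite{BS15,BS17} for these problems, while symmetry cannot. The necessity
proof also applies outside this class. It shows that $q$ steps of CG can
cause exponential divergence for \emph{every} $H$ with more than $q$ distinct
eigenvalues, and that CG with any relative tolerance $\tau>0$ can do so for
every $H$ that is not a multiple of the identity (Theorem~\ref{CG}).

The energy in our convergence proof measures the residual and not the
distance to a solution. For the exact ADMM, a monotone residual was found by
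He and Yuan \cite{HY15}. The closest earlier argument is the dual space
Fej\'er inequality of Laude and Patrinos \cite{LP23}, which gives convergence
along subsequences for a proximal point method preconditioned by a gradient
map. Lemma~\ref{decay} is its counterpart for ADMM. We add an estimate over
windows of iterations, which yields rates and treats polyhedral problems with
no boundedness or coercivity hypothesis. The divergence proof uses averaging,
and its mechanism resembles the destabilization of nonconservative mechanical
systems by small damping \cite{KM07}.

Section~\ref{algorithm} describes the algorithm and states the
characterization. Section~\ref{global} proves global convergence for gradient
solvers, and Section~\ref{rates} gives the rates. Section~\ref{divergence}
constructs the divergent problems, with one estimate deferred to the
Appendix. Section~\ref{cgsection} treats CG and its symmetrization.

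\subsection{Notation}
The Euclidean inner product and norm are $\ip{\cdot}{\cdot}$ and $\|\cdot\|$,
and $\|x\|_G^2=x\tr Gx$ when $G\succeq0$. The letter $c$ stands for a positive
constant that does not depend on iteration indices and may change between
occurrences. The convex conjugate of $g$ is $g^*$. A multivalued map is
\emph{piecewise polyhedral} if its graph is a finite union of polyhedra. For
$\partial g$, this holds exactly when $g$ is piecewise linear-quadratic
\cite[Chap.~12]{RW98}. We use the following fact \cite[Thm.~2.1.5]{Nes04}.
For a differentiable convex function $h$, let
$\Delta_h=h(r')-h(r)-\ip{\nabla h(r)}{r'-r}$. Then $\nabla h$ is
$L$-Lipschitz if and only if either one of the inequalities
\begin{equation}\label{smooth}
\Delta_h\le \tfrac L2\|r'-r\|^2,\qquad
\Delta_h\ge \tfrac1{2L}\|\nabla h(r')-\nabla h(r)\|^2
\end{equation}
holds for all $r$ and $r'$.

\section{Algorithm Structure}\label{algorithm}

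Let $r^k$ be the negative gradient of $\C{L}_\rho(\cdot,z^k,\lambda^k)$ at
$x^k$. The exact minimizer is $x^k+H^{-1}r^k$. A stationary or Krylov method
started at $x^k$ returns $x^k+\Psi(r^k)$, where the map $\Psi$ is determined
by $H$, the method, and the stopping rule. This gives the warm-started ADMM,
which we abbreviate W-ADMM.

\begin{center}
\begin{tabular}{ll}
\hline\\[-2ex]
\multicolumn{2}{l}{{\bf W-ADMM.} Starting guess $(x^0,z^0,\lambda^0)$.
For $k=0,1,\ldots$}\\[.05in]
{\bf Step 1:} & $r^k=-\nabla f(x^k)-A\tr[\lambda^k+\rho(Ax^k-z^k)]$ and
$x^{k+1}=x^k+\Psi(r^k)$.\\[.05in]
{\bf Step 2:} & $z^{k+1}=\arg\min_z \C{L}_\rho(x^{k+1},z,\lambda^k)$.\\[.05in]
{\bf Step 3:} & $\lambda^{k+1}=\lambda^k+\rho(Ax^{k+1}-z^{k+1})$.\\[.05in]
\hline
\end{tabular}
\end{center}

\begin{definition}\label{solver}
A \emph{solver} is a map $\Psi:\R^n\to\R^n$ such that
$\Psi(\alpha r)=\alpha\Psi(r)$ and $\|\Psi(r)\|\le c\|r\|$ for all
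$\alpha\in\R$ and $r\in\R^n$. It is \emph{conservative} if $\Psi=\nabla h$
for a differentiable function $h$. It is \emph{regular} if there is
$\sigma\in(0,1)$ such that for all $r$ and $r'$,
\begin{equation}\label{regular}
\|\Psi(r')-\Psi(r)\|_H\le\|r'-r\|_{H^{-1}},\qquad
\ip{\Psi(r')-\Psi(r)}{r'-r}\ge\sigma\|r'-r\|_{H^{-1}}^2 .
\end{equation}
\end{definition}

For a conservative solver, integration along a ray shows that we can take
$h(r)=\frac12\ip{r}{\Psi(r)}$. The first inequality in (\ref{regular}) says
that $\Psi$ is no more sensitive to its input than $H^{-1}$ is. Any Lipschitz,
strongly monotone solver becomes regular when multiplied by a small damping
factor, and damping does not affect whether it is conservative. A linear
solver $\Psi=M^{-1}$ is regular and conservative exactly when $M$ is
symmetric and $M\succeq H$, which is the setting of \cite{BS15,BS17}.

Since the solver sees only $H$, we fix $\rho>0$ and $H\succ0$, and let
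$\C{P}(H)$ be the set of problems (\ref{Prob}), with any $N$, that satisfy
(\ref{Hdef}) and have a KKT pair.

\begin{theorem}\label{main}
For a regular solver $\Psi$, the following statements about W-ADMM are
equivalent.
\begin{itemize}
\item[{\rm(a)}] $\Psi$ is conservative.
\item[{\rm(b)}] For every problem in $\C{P}(H)$ with $\partial g$ piecewise
polyhedral and every starting guess, $(x^k,\lambda^k)$ converges R-linearly
to a KKT pair.
\item[{\rm(c)}] For every problem in $\C{P}(H)$ with a unique KKT pair
$(x^*,\lambda^*)$, the iterates $(x^k,\lambda^k)$ converge to this pair from
all starting guesses in some neighborhood of $(x^*,Ax^*,\lambda^*)$.
\item[{\rm(d)}] For every problem in $\C{P}(H)$ in which $F\succ0$ and $g$ is
the indicator function of a hyperplane, the iterates are bounded for every
starting guess.
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{divergence}. In the variables
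$H^{1/2}x$, $\sqrt\rho\,z$, and $\lambda/\sqrt\rho$, the algorithm is again
W-ADMM, with penalty one, subproblem matrix $I$, and solver
$r\mapsto H^{1/2}\Psi(H^{1/2}r)$. The properties in Definition~\ref{solver}
are preserved. Hence, in Sections~\ref{global}--\ref{divergence} and in the
Appendix, we assume without loss of generality that
\begin{equation}\label{normal}
\rho=1\quad\mbox{and}\quad F+A\tr A=I .
\end{equation}
In particular, $\|A\|\le1$.

\section{Global Convergence}\label{global}

In this section and the next, $\Psi$ is regular and conservative. For $k\ge1$,
define
\[
d^k=\Psi(r^k),\qquad e^k=r^k-d^k,\qquad u^k=Ax^{k+1}-z^k,\qquad
s^k=\nabla f(x^{k+1})+A\tr\lambda^k .
\]
Thus $e^k$ is the residual left by the inner solver. By Step~1 and
(\ref{normal}), $s^k=-e^k-A\tr u^k$. Steps 2 and 3 give
$\lambda^k\in\partial g(z^k)$, so
\[
t^k:=(s^k,-u^k)\in\C{T}(w^k),\qquad\mbox{where } w^k:=(x^{k+1},\lambda^k).
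\]
We call $\|t^k\|$ the KKT error, and we define the energy
\[
E_k=\tfrac12\ip{e^k}{d^k}+\tfrac12\|u^k\|^2 .
\]

\begin{lemma}\label{decay}
For $k\ge1$, we have $E_k\ge(\sigma/6)\|t^k\|^2$. For $k\ge2$, we have
\begin{align}
E_{k-1}-E_k&\ge\|d^k\|_F^2+(\sigma/6)\|t^k-t^{k-1}\|^2,\label{dec1}\\
\ip{t^k}{w^{k-1}-w^k}&=2E_k,\label{dec2}\\
\|w^k-w^{k-1}\|^2&\le 11E_{k-1}.\label{dec3}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{regular}) and (\ref{smooth}), $h-\frac\sigma2\|\cdot\|^2$ is convex
with a $(1-\sigma)$-Lipschitz gradient. Given $r$ and $r'$, let $d=\Psi(r)$
and $e=r-d$, and define $d'$ and $e'$ likewise. The second inequality in
(\ref{smooth}) gives the interpolation inequality of \cite{THG17},
\begin{align*}
h(r')-h(r)-\ip{d}{r'-r}
&\ge\frac\sigma2\|r'-r\|^2+\frac{\|d'-d-\sigma(r'-r)\|^2}{2(1-\sigma)}\\
&=\frac12\|d'-d\|^2+\frac{\sigma}{2(1-\sigma)}\|e'-e\|^2 .
\end{align*}
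Substituting $h(r)=\frac12\ip{e}{d}+\frac12\|d\|^2$, we obtain
\begin{equation}\label{interp}
\tfrac12\ip{e'}{d'}-\tfrac12\ip{e}{d}\ge\ip{d}{e'-e}+\tfrac\sigma2\|e'-e\|^2 .
\end{equation}
The choice $r=0$, $r'=r^k$ yields
\begin{equation}\label{Elower}
E_k\ge\tfrac\sigma2\|e^k\|^2+\tfrac12\|u^k\|^2 .
\end{equation}
Since $\|e+A\tr u\|^2+\|u\|^2\le3(\|e\|^2+\|u\|^2)$ for all $e$ and $u$, the
first claim follows.

Let $k\ge2$. By Step~3, $u^k=Ad^k+\lambda^k-\lambda^{k-1}$. Since
$w^k-w^{k-1}=(d^k,\lambda^k-\lambda^{k-1})$, it follows that
\begin{equation}\label{pair}
\ip{t^j}{w^{k-1}-w^k}=\ip{e^j}{d^k}+\ip{u^j}{u^k}\quad\mbox{for all } j\ge1 .
\end{equation}
The case $j=k$ is (\ref{dec2}). Next, take $r=r^k$ and $r'=r^{k-1}$ in
(\ref{interp}), expand $\frac12\|u^{k-1}\|^2$ around $u^k$, and use
(\ref{pair}) to obtain
\[
E_{k-1}-E_k\ge\ip{t^k-t^{k-1}}{w^k-w^{k-1}}
+\tfrac\sigma2\left(\|e^k-e^{k-1}\|^2+\|u^k-u^{k-1}\|^2\right).
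\]
By (\ref{KKT}), the inner product equals
$\|d^k\|_F^2+\ip{\lambda^k-\lambda^{k-1}}{z^k-z^{k-1}}$, and the last term is
nonnegative because $\partial g$ is monotone. This proves (\ref{dec1}).

The same monotonicity and the identity
$u^{k-1}=(\lambda^k-\lambda^{k-1})+(z^k-z^{k-1})$ give
$\|\lambda^k-\lambda^{k-1}\|^2\le\|u^{k-1}\|^2\le2E_{k-1}$, where we used
(\ref{Elower}). Also $\|u^k\|^2\le2E_k\le2E_{k-1}$, so
$\|Ad^k\|^2\le8E_{k-1}$. By (\ref{normal}) and (\ref{dec1}),
$\|d^k\|^2=\|d^k\|_F^2+\|Ad^k\|^2\le9E_{k-1}$, and (\ref{dec3}) follows.
\end{proof}

The decay in (\ref{dec1}) controls only the change in $t^k$. The next lemma
shows that when the energy stalls, the iterates must travel a long way in the
direction opposite to the residual.

\begin{lemma}\label{window}
Let $k\ge1$, $T\ge1$, and $l=k+T$. At least one of the following holds:
\begin{align}
E_l&\le\Big(1-\frac{\sigma}{300T}\Big)E_k,\label{alt1}\\
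\ip{t^l}{w^k-w^l}&\ge TE_k.\label{alt2}
\end{align}
\end{lemma}

\begin{proof}
Suppose that (\ref{alt1}) fails, and let $k<j\le l$. By the Schwarz
inequality and (\ref{dec1}),
\[
\|t^l-t^j\|^2\le T\sum_{i=k+1}^{l}\|t^i-t^{i-1}\|^2
\le\frac{6T}{\sigma}(E_k-E_l)\le\frac{E_k}{50}.
\]
Since $E_j\ge E_l\ge\frac34E_k$, it follows from (\ref{dec2}) and
(\ref{dec3}) that
\[
\ip{t^l}{w^{j-1}-w^j}\ge2E_j-\sqrt{11/50}\,E_k\ge E_k .
\]
Summing over $j$ gives (\ref{alt2}).
\end{proof}

\begin{theorem}\label{globalthm}
The energy $E_k$ and the KKT error $\|t^k\|$ tend to zero if $\partial g$ is
piecewise polyhedral, if the sequence $\lambda^k$ is bounded, or if the
sequence $x^k$ is bounded.
\end{theorem}

\begin{proof}
In each case we construct a real sequence $\Phi_k$, bounded from below, with
\begin{equation}\label{potential}
\Phi_l-\Phi_k\le c-\ip{t^l}{w^k-w^l}\quad\mbox{for all } l>k\ge1 .
\end{equation}
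This suffices. Indeed, suppose that $E_k$ decreases to $E_\infty>0$, and fix
$T$ with $TE_\infty\ge c+1$. For large $k$, (\ref{alt1}) fails, so
(\ref{alt2}) and (\ref{potential}) give $\Phi_{k+T}\le\Phi_k-1$. This
contradicts the lower bound. Below, $w^*=(x^*,\lambda^*)\in\C{W}^*$, and we
use that $s^k$ and $u^k$ are bounded by Lemma~\ref{decay}.

{\bf Case 1.} $\partial g$ is piecewise polyhedral. Then so is $\C{T}$.
Intersect each polyhedron in its graph with the set of $(w,t)$ for which $t$
lies in a fixed bounded box containing every $t^k$. Each nonempty
intersection is the sum of a polytope and a cone whose elements have the form
$(\nu,0)$. Hence $w^k=\bar w^k+\nu^k$, where the $\bar w^k$ are bounded and
$t^k\in\C{T}(\bar w^k+\theta\nu^k)$ for all $\theta\ge0$. Comparing with
$t^l\in\C{T}(w^l)$ and letting $\theta\to\infty$, we conclude from
monotonicity that $\ip{t^k-t^l}{\nu^k}\ge0$. Set $\Phi_k=\ip{t^k}{w^k}$. Then
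$\Phi_k\ge\ip{t^k}{w^*}$, and
\[
\Phi_l-\Phi_k+\ip{t^l}{w^k-w^l}=\ip{t^l-t^k}{w^k}
\le\ip{t^l-t^k}{\bar w^k}\le c .
\]

{\bf Case 2.} $\lambda^k$ is bounded. Set $\Phi_k=f(x^{k+1})+g(z^k)$. By
convexity, $\Phi_k\ge f(x^*)+g(Ax^*)-\ip{\lambda^*}{u^k}$, and
\begin{align*}
\Phi_l-\Phi_k&\le\ip{\nabla f(x^{l+1})}{x^{l+1}-x^{k+1}}+\ip{\lambda^l}{z^l-z^k}\\
&=\ip{t^l}{w^l-w^k}+\ip{u^l}{\lambda^l-\lambda^k}-\ip{\lambda^l}{u^l-u^k}.
\end{align*}
The last two terms are bounded.

{\bf Case 3.} $x^k$ is bounded. Set
$\Phi_k=f^*(\nabla f(x^{k+1}))+g^*(\lambda^k)$. By Fenchel's inequality,
$\Phi_k\ge\ip{x^*}{s^k}-f(x^*)-g(Ax^*)$. By convexity,
\begin{align*}
\Phi_l-\Phi_k&\le\ip{x^{l+1}}{\nabla f(x^{l+1})-\nabla f(x^{k+1})}
+\ip{z^l}{\lambda^l-\lambda^k}\\
&=\ip{t^l}{w^l-w^k}+\ip{x^{l+1}}{s^l-s^k}-\ip{s^l}{x^{l+1}-x^{k+1}},
\end{align*}
and again the last two terms are bounded.
\end{proof}

\begin{remark}\label{automatic}
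Case 2 applies whenever $g$ is Lipschitz continuous, for example when it is a
norm. Case 3 applies whenever $g$ has a bounded domain. In that situation,
$Ax^{k+1}=z^k+u^k$ is bounded, and so is $\ip{v}{x^{k+1}}=\ip{v}{s^k-b}$ for
each $v$ in the null space of $A$, because $Fv=v$.
\end{remark}

\begin{corollary}\label{local}
Suppose that $\C{W}^*$ is bounded. Then $\dist(w^k,\C{W}^*)\to0$ in each case
of Theorem~$\ref{globalthm}$. For arbitrary $g$, the same conclusion holds if
the starting guess is sufficiently close to $(x^*,Ax^*,\lambda^*)$, where
$(x^*,\lambda^*)\in\C{W}^*$.
\end{corollary}

\begin{proof}
A maximal monotone operator has a closed graph, and it is locally bounded at
any point where its value is nonempty and bounded \cite[Chap.~12]{RW98}.
Hence $\C{T}^{-1}$ is bounded on a ball around the origin, and $t^k\to0$
implies that $w^k$ is bounded with all cluster points in $\C{W}^*$. This gives
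the first claim. The energy $E_1$ depends continuously on the starting guess
and vanishes at $(x^*,Ax^*,\lambda^*)$. For a nearby guess, every $t^k$ lies
in the ball by Lemma~\ref{decay}. Thus $w^k$ is bounded, and
Theorem~\ref{globalthm} applies.
\end{proof}

\section{Convergence Rates}\label{rates}

We now show that W-ADMM has rates of the same order as those known for the
exact ADMM \cite{HY15,YH16}. Let $D_k=\dist(w^k,\C{W}^*)$.

\begin{lemma}\label{length}
If $E_k>0$ and $T>D_k\sqrt{6/(\sigma E_k)}$, then $(\ref{alt1})$ holds.
\end{lemma}

\begin{proof}
Let $w^*$ be the point of $\C{W}^*$ closest to $w^k$. By monotonicity,
$\ip{t^l}{w^l-w^*}\ge0$. Hence, by Lemma~\ref{decay},
\[
\ip{t^l}{w^k-w^l}\le\ip{t^l}{w^k-w^*}\le D_k\sqrt{6E_k/\sigma}<TE_k,
\]
which rules out (\ref{alt2}).
\end{proof}

\begin{theorem}\label{sublinear}
If $D_k\le D$ for all $k\ge1$, then
\[
\frac\sigma6\|t^k\|^2\le E_k\le\frac{301M}{\sigma k},
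\qquad\mbox{where } M=\frac{12D^2}{\sigma}+2E_1 .
\]
\end{theorem}

\begin{proof}
We may assume that $E_k>0$. Set $k_1=1$ and $k_{j+1}=k_j+T_j$, where $T_j$ is
the smallest integer greater than $D\sqrt{6/(\sigma E_{k_j})}$. Stop at the
index $i$ for which $k_i\le k<k_{i+1}$. Note that $T_j^2E_{k_j}\le M$. For
$j<i$, Lemma~\ref{length} gives
\[
\frac1{E_{k_{j+1}}}-\frac1{E_{k_j}}\ge\frac{\sigma}{300T_jE_{k_j}}
\ge\frac{\sigma T_j}{300M}.
\]
Summing over $j<i$ yields $k_i-1\le300M/(\sigma E_{k_i})$. Since
$T_i\le T_i^2\le M/E_{k_i}$ and $E_k\le E_{k_i}$, we have
$k\le k_i-1+T_i\le301M/(\sigma E_k)$.
\end{proof}

Linear convergence is obtained from a local error bound.

\begin{assumption}\label{EB}
There are $\beta>0$ and $\eta>0$ such that $\dist(w,\C{W}^*)\le\eta\|t\|$
whenever $t\in\C{T}(w)$ and $\|t\|\le\beta$.
\end{assumption}

By Robinson's theorem \cite{Rob81}, a piecewise polyhedral map is upper
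Lipschitz at each point. Applied to $\C{T}^{-1}$, this shows that
Assumption~\ref{EB} holds when $\partial g$ is piecewise polyhedral. As in
\cite{HZ20}, where two iterations suffice for a different inexact ADMM, the
error bound is combined with the decay accumulated over several iterations.

\begin{theorem}\label{linear}
Suppose that Assumption~$\ref{EB}$ holds and that
$E_{k_0}\le\sigma\beta^2/6$ for some $k_0\ge1$. If $T$ is the smallest integer
greater than $6\eta/\sigma$, then
\[
E_{k+T}\le\Big(1-\frac{\sigma}{300T}\Big)E_k\quad\mbox{for all } k\ge k_0,
\]
and $w^k$ converges R-linearly to a point of $\C{W}^*$.
\end{theorem}

\begin{proof}
For $k\ge k_0$, Lemma~\ref{decay} gives $\|t^k\|\le\beta$, so
$D_k\le\eta\sqrt{6E_k/\sigma}$. The contraction is trivial if $E_k=0$, and
otherwise it follows from Lemma~\ref{length}. By (\ref{dec3}), the steps
$w^k-w^{k-1}$ decay geometrically, so $w^k$ converges R-linearly. The limit
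lies in $\C{W}^*$ since $t^k\to0$ and $\C{T}$ has a closed graph.
\end{proof}

\section{Divergence for Nonconservative Solvers}\label{divergence}

In this section, the solver need not be regular, or even continuous. If
$\Psi$ is differentiable at $a$ with Jacobian $J$, then homogeneity gives
$Ja=\Psi(a)$.

\begin{theorem}\label{diverge}
Let $\Psi$ be a solver that is differentiable at some $a\ne0$, with Jacobian
$J$. Suppose that on a two-dimensional subspace $\C{S}$ containing $a$, the
bilinear form $\ip{\cdot}{J\,\cdot}$ is not symmetric, and $\ip{y}{Jy}>0$ for
all nonzero $y\in\C{S}$. Then there is a problem in $\C{P}(H)$ with the
following properties. The matrix $F$ is positive definite, $N=n+1$, $g$ is
the indicator function of a hyperplane, the only KKT pair is the origin, and
\[
\liminf_{k\to\infty}\|(x^k,\lambda^k)\|^{1/k}>1
\]
for all starting guesses in a nonempty open cone.
\end{theorem}

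The hypothesis is unaffected by the change of variables that led to
(\ref{normal}). We first describe the problem. Since the Jacobian is constant
along the ray through $a$, we can scale $a$ so that $\ip{a}{Ja}=1$. On
$\C{S}$, the linear functionals $\ip{\cdot}{Ja}$ and $\ip{a}{J\,\cdot}$ both
equal one at $a$. They are distinct because the form is not symmetric, so
they are linearly independent. Hence there is $v\in\C{S}$ with
\begin{equation}\label{vdef}
\ip{v}{Ja}=1,\qquad\ip{a}{Jv}=-1,\qquad\gamma:=\ip{v}{Jv}>0 .
\end{equation}
For a large integer $m$, let $\omega=2\pi/m$ and $\epsilon=\sqrt\omega$, and
define
\begin{equation}\label{example}
F=\omega(\epsilon vv\tr+\epsilon^3I),\qquad b=0,\qquad
A=\begin{pmatrix}\omega a\tr\\ B\end{pmatrix},\qquad
B=(I-F-\omega^2aa\tr)^{1/2}.
\end{equation}
Let $g$ be the indicator function of $\{z:z_1=0\}$. For large $m$, the matrix
$B$ is well defined and (\ref{normal}) holds. The problem is to minimize
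$\frac12x\tr Fx$ subject to $a\tr x=0$, and its only KKT pair is the origin.
The rows of $B$ play the role of inactive constraints.

Steps 2 and 3 give $\lambda^k=(\ell^k,0)$ with $\ell^k\in\R$ for $k\ge1$, and
$z^k=(0,Bx^k)$ for $k\ge2$. Introduce the coordinates
\[
\xi=\ip{a}{x},\qquad\zeta=\ip{v-a}{x},\qquad\chi=\ell+\ii\xi\in\mathbb{C}.
\]
For $k\ge2$, we have $r^k=-Fx^k-\omega(\ell^k+\omega\xi^k)a$, and W-ADMM
reduces to
\begin{equation}\label{reduced}
\begin{aligned}
x^{k+1}&=x^k-\omega\Psi(\ell^ka+y^k),\qquad
\ell^{k+1}=\ell^k+\omega\xi^{k+1},\\
y^k&=\epsilon(\xi^k+\zeta^k)v+\epsilon^2\xi^ka+\epsilon^3x^k .
\end{aligned}
\end{equation}
To leading order, $\chi^k$ rotates with period $m$. Because of the opposite
signs in (\ref{vdef}), the term $vv\tr$ in the objective amplifies this
rotation, whereas a symmetric $J$ would make it a source of damping. Define
the cone
\[
\C{K}=\{(x,\ell):|\zeta|\le|\chi|\mbox{ and }\epsilon\|x\|\le|\chi|\}.
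\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{period}
For all sufficiently large $m$, every solution of $(\ref{reduced})$ with
$(x^j,\ell^j)\in\C{K}$ satisfies
\[
(x^{j+m},\ell^{j+m})\in\C{K},\qquad|\chi^{j+m}|\ge(1+2\epsilon)|\chi^j|,
\qquad\min_{j\le k\le j+m}|\chi^k|\ge\tfrac12|\chi^j| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{diverge}$]
Let the starting guess lie in the open ball of radius $\omega$ around the
point $x=0$, $z=0$, $\lambda=(1,0)$. Since $A\tr(1,0)=\omega a$, we have
$r^0=\C{O}(\omega)$. Therefore $x^1$, $z^1$, and $\ell^1-1$ are
$\C{O}(\omega)$, and in the same way, so are $x^2$ and $\ell^2-1$. The
constants do not depend on $m$. For large $m$, it follows that
$(x^2,\ell^2)\in\C{K}$ and $|\chi^2|\ge\frac12$. By Lemma~\ref{period},
\[
|\chi^k|\ge\tfrac14(1+2\epsilon)^{\lfloor(k-2)/m\rfloor}\quad\mbox{for all }k\ge2 .
\]
Since $|\chi^k|\le c\|(x^k,\lambda^k)\|$, the iterates grow exponentially.
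The iteration commutes with scaling, so the same holds on the cone generated
by the ball.
\end{proof}

\begin{remark}\label{damping}
Shorter steps do not remove the divergence. The hypothesis of
Theorem~\ref{diverge} holds for $\alpha\Psi$, $\alpha>0$, whenever it holds
for $\Psi$. If the multiplier step is scaled by $\alpha>0$, replace $a$ by
$a/\sqrt\alpha$ in (\ref{example}) and start from $x^0=0$, $z^0=0$,
$\lambda^0=(\sqrt\alpha,0)$. With $\lambda^k=(\sqrt\alpha\,\ell^k,0)$, we
recover (\ref{reduced}), except that the term $\epsilon^2\xi^ka$ is divided
by $\alpha$. This term enters the proof of Lemma~\ref{period} only as an
$\C{O}(\epsilon^2)$ error.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Theorems~\ref{globalthm} and~\ref{linear} show that (a) implies (b), and
Corollary~\ref{local} shows that (a) implies (c). Clearly (b) implies (d).
It remains to show that (c) and (d) fail when (a) fails.

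By Rademacher's theorem, $\Psi$ has a Jacobian $J(r)$ at almost every $r$. At
such a point, the locally Lipschitz function $h(r)=\frac12\ip{r}{\Psi(r)}$
has gradient $\frac12(J(r)r+J(r)\tr r)$. If $J(r)\tr r=J(r)r$ almost
everywhere, then $\nabla h$ agrees almost everywhere with the continuous map
$\Psi$. In that case, $h$ is continuously differentiable and $\Psi$ is
conservative. Hence, when (a) fails, there is a point $a$ of
differentiability at which $a':=(J\tr-J)a\ne0$. The vector $a'$ is orthogonal
to $a$, and $\ip{a}{Ja'}-\ip{a'}{Ja}=\|a'\|^2>0$. By (\ref{regular}),
$\ip{y}{Jy}\ge\sigma\|y\|^2$ for all $y$. Theorem~\ref{diverge} applies with
$\C{S}=\operatorname{span}\{a,a'\}$, so (d) fails. A cone contains points
arbitrarily close to the origin, so (c) fails as well.
\end{proof}

\section{Conjugate Gradient Solvers}\label{cgsection}

We return to a general $H\succ0$. Let $d_j$ be the $j$-th CG iterate for
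$Hd=r$, with $d_0=0$ and with $d_j=H^{-1}r$ after termination. It is the
$H$-orthogonal projection of $H^{-1}r$ onto
$\operatorname{span}\{r,Hr,\ldots,H^{j-1}r\}$. For an integer $q\ge1$ and
$\tau\in(0,\infty]$, let $\Psi_{q,\tau}(r)=d_j$, where $j$ is the first index
with
\[
j\ge q\quad\mbox{and}\quad\|r-Hd_j\|\le\tau\|r\| .
\]
The choice $\tau=\infty$ means exactly $q$ steps, and $q=1$ gives the usual
relative tolerance. The map $\Psi_{q,\tau}$ is homogeneous and
$\|\Psi_{q,\tau}(r)\|_H\le\|r\|_{H^{-1}}$, so it is a solver.

\begin{theorem}\label{CG}
If $H$ has more than $q$ distinct eigenvalues, then the conclusion of
Theorem~$\ref{diverge}$ holds for $\Psi=\Psi_{q,\tau}$, for every
$\tau\in(0,\infty]$.
\end{theorem}

The hypothesis is sharp: otherwise $\Psi_{q,\tau}=H^{-1}$, and W-ADMM is the
exact ADMM.

\begin{proof}
Let $v_0,\ldots,v_q$ be orthonormal eigenvectors with eigenvalues
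$\mu_0<\cdots<\mu_q$. Put
\[
a_\theta=\theta v_0+v_1+\cdots+v_q,\qquad
\C{S}=\operatorname{span}\{a_0,v_0\}.
\]
For $r$ near $a_0$, the vectors $r,\ldots,H^{q-1}r$ are independent. Hence a
unique polynomial $p_r$ of degree at most $q$ with $p_r(0)=1$ minimizes
$\|p(H)r\|_{H^{-1}}$, it depends smoothly on $r$, and $r-Hd_q=p_r(H)r$. At
$r=a_0$, we have $p_{a_0}(\mu)=\prod_{i=1}^q(1-\mu/\mu_i)$, and the residual
vanishes. So CG stops after exactly $q$ steps for $r$ near $a_0$, and
\[
\Psi(r)=H^{-1}(I-p_r(H))r
\]
is smooth there. Note that $0<p_{a_0}(\mu_0)<1$.

The polynomial $p_{a_\theta}$ is an even function of $\theta$.
Differentiating $\Psi(a_\theta)$ at $\theta=0$ gives
$J(a_0)v_0=\mu_0^{-1}(1-p_{a_0}(\mu_0))v_0$, while $J(a_0)a_0=H^{-1}a_0$. In
the basis $a_0,v_0$, the form $\ip{\cdot}{J(a_0)\,\cdot}$ is therefore
diagonal with positive entries. By continuity, $\ip{y}{J(a_\theta)y}>0$ for
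all nonzero $y\in\C{S}$ when $\theta$ is small.

The projection property of CG gives
$\ip{r}{\Psi(r)}=\|r\|_{H^{-1}}^2-\|p_r(H)r\|_{H^{-1}}^2$. Since $p_r$ is a
minimizer, its variation does not contribute to the derivative of the right
side, and
\begin{equation}\label{envelope}
\Psi(r)+J(r)\tr r=2H^{-1}(I-p_r(H)^2)r .
\end{equation}
Subtract $2\Psi(r)=2J(r)r$, set $r=a_\theta$, and take the inner product with
$v_0$ to obtain
\[
\ip{a_\theta}{J(a_\theta)v_0}-\ip{v_0}{J(a_\theta)a_\theta}
=\frac{2\theta}{\mu_0}\,p_{a_\theta}(\mu_0)\big(1-p_{a_\theta}(\mu_0)\big).
\]
This is nonzero for small $\theta\ne0$, so Theorem~\ref{diverge} applies with
$a=a_\theta$.
\end{proof}

The norm in the stopping test plays no role in this proof. By a change of
variables, Theorem~\ref{CG} therefore also covers CG with a preconditioner
$C\succ0$ when $C^{-1}H$ has more than $q$ distinct eigenvalues.

Formula (\ref{envelope}) shows that applying the same polynomial twice
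produces a gradient, much as a backward sweep symmetrizes Gauss--Seidel. A
safeguard on the polynomial makes this solver regular. Let the spectrum of
$H$ lie in $[\mu_-,\mu_+]$, where $0<\mu_-<\mu_+$. Choose $\delta\in(0,1)$ so
that the compact convex set
\[
\C{Q}=\{p:\deg p\le q,\ p(0)=1,\ |p|\le\delta\mbox{ on }[\mu_-,\mu_+]\}
\]
is nonempty, and let $\hat p_r$ be any minimizer of $\|p(H)r\|_{H^{-1}}$ over
$\C{Q}$.

\begin{theorem}\label{repair}
The map
\[
\hat\Psi(r)=\frac{1}{1+3\delta^2}\,H^{-1}(I-\hat p_r(H)^2)r
\]
does not depend on the choice of minimizer. It is a regular conservative
solver with $\sigma=(1-\delta^2)/(1+3\delta^2)$.
\end{theorem}

\begin{proof}
Let $\phi(y)=\frac12\min_{p\in\C{Q}}\|p(H)y\|^2$. Let $P$ and $P'$ be
minimizing matrices $p(H)$ at $y$ and at $y+\Delta$. They are symmetric, they
commute, and their norms are at most $\delta$. We claim that
\begin{equation}\label{twosided}
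-\tfrac32\delta^2\|\Delta\|^2\le\phi(y+\Delta)-\phi(y)-\ip{P^2y}{\Delta}
\le\tfrac12\delta^2\|\Delta\|^2 .
\end{equation}
The upper bound follows from $\phi(y+\Delta)\le\frac12\|P(y+\Delta)\|^2$. For
the lower bound, let $y'=(P'-P)y$. The optimality of $P$ over a convex set
gives $\ip{Py}{y'}\ge0$, and commutativity gives
$\ip{Py}{P'\Delta}=\ip{P^2y}{\Delta}+\ip{y'}{P\Delta}$. Expanding
$2\phi(y+\Delta)=\|Py+y'+P'\Delta\|^2$, we find that twice the middle
expression in (\ref{twosided}) is at least
\[
2\ip{y'}{P\Delta}+\|y'+P'\Delta\|^2
=\|y'+(P+P')\Delta\|^2-\|P\Delta\|^2-2\ip{P\Delta}{P'\Delta}
\ge-3\delta^2\|\Delta\|^2 .
\]
By (\ref{twosided}) and (\ref{smooth}), the function
$\psi(y)=\frac12\|y\|^2-\phi(y)$ has gradient $(I-P^2)y$, is strongly convex
with modulus $1-\delta^2$, and has a $(1+3\delta^2)$-Lipschitz gradient. It
also satisfies $\psi(\alpha y)=\alpha^2\psi(y)$. The result follows since
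$\hat\Psi$ is the gradient of $\psi(H^{-1/2}r)/(1+3\delta^2)$.
\end{proof}

If $\kappa=\mu_+/\mu_-<2$ and $\delta=(\kappa-1)^q$, then the safeguard is not
needed, because the roots of the CG polynomial lie in $[\mu_-,\mu_+]$. In
this case, $\hat\Psi$ performs $q$ CG steps, repeats them with the same
coefficients, and damps the total correction. For $q=1$, this is a damped
Cauchy--Barzilai--Borwein step \cite{RS02}. In the energy norm, $\hat\Psi$ is
never more accurate than $2q$ steps of CG. Nonetheless, it satisfies (b) and
(c) of Theorem~\ref{main}, while $2q$ steps of CG violate both whenever $H$
has more than $2q$ distinct eigenvalues.

\section{Conclusion}

A regular inner solver can be used in W-ADMM, globally on all piecewise
linear-quadratic problems and locally on all convex problems with a unique
KKT pair, exactly when it is a gradient field. Such solvers retain the
sublinear and linear rates of the exact method. Truncated CG is not a
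gradient field, and no inexact step count or relative tolerance chosen from
$H$ alone guarantees convergence. The divergent problems depend on the solver
and have a small modulus of strong convexity, which is consistent with the
positive results in \cite{LXY21,SYY20}; we make no claim about how often the
instability occurs in applications. One case is not decided here. For a
nonlinear conservative solver, a nonpolyhedral $g$, and a remote starting
guess, we have not excluded that $x^k$ and $\lambda^k$ are both unbounded. By
Remark~\ref{automatic}, this cannot happen when $g$ is Lipschitz continuous
or has a bounded domain.

\section{Appendix: Proof for the Divergence Analysis}

{\bf Proof of Lemma~\ref{period}.}
We shift the index so that $j=0$. If $\chi^0=0$, then the solution is zero.
Otherwise, by homogeneity, we may assume that $|\chi^0|=1$, so that
$|\zeta^0|\le1$ and $\|x^0\|\le1/\epsilon$. The constants and the
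$\C{O}(\cdot)$ and $o(\cdot)$ terms below refer to $m\to\infty$. They are
uniform in the initial point and in $0\le k\le m$. Recall that
$\omega=\epsilon^2$ and $m\omega=2\pi$.

Let $n_k=|\chi^k|+|\zeta^k|+\epsilon\|x^k\|$. By (\ref{reduced}),
$\|y^k\|\le c\epsilon n_k$. Since $\|\Psi(r)\|\le c\|r\|$, both
$\|x^{k+1}-x^k\|$ and $|\ell^{k+1}-\ell^k|$ are at most $c\omega n_k$. Hence
$n_{k+1}\le(1+c\omega)n_k$, and $n_k\le3\ee^{2\pi c}$ for $k\le m$. It follows
that
\begin{equation}\label{yk}
y^k=\epsilon(\xi^k+\zeta^k)v+\C{O}(\epsilon^2)=\C{O}(\epsilon).
\end{equation}

Define the linearization error and its modulus by
\[
R^k=\Psi(\ell^ka+y^k)-J(\ell^ka+y^k),\qquad
\vartheta(\theta)=\sup_{0<\|y\|\le\theta}
\frac{\|\Psi(a+y)-J(a+y)\|}{\|y\|}.
\]
Since $\Psi$ is differentiable at $a$ and $\Psi(a)=Ja$, we have
$\vartheta(\theta)\to0$ as $\theta\to0$. Together with the bound
$\|\Psi(r)\|\le c\|r\|$, this shows that $\vartheta$ is bounded on
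$(0,\infty)$. If $\ell^k\ne0$, then homogeneity gives
$\|R^k\|\le\vartheta(\|y^k\|/|\ell^k|)\|y^k\|$, where $\vartheta(0)=0$. If
$\ell^k=0$, then $\|R^k\|\le c\|y^k\|$. Consequently,
\begin{equation}\label{Rk}
\|R^k\|\le c\epsilon\ \mbox{ for all }k,\qquad
\|R^k\|\le c\epsilon\,\vartheta(c\sqrt\epsilon)\ \mbox{ if }|\ell^k|\ge\sqrt\epsilon .
\end{equation}

Take the inner product of the first equation in (\ref{reduced}) with $a$ and
with $v-a$. By (\ref{vdef}) and (\ref{yk}),
\begin{align}
\xi^{k+1}&=\xi^k-\omega\ell^k+\omega\epsilon(\xi^k+\zeta^k)
+\omega\,\C{O}(\epsilon^2+\|R^k\|),\nonumber\\
\zeta^{k+1}&=\zeta^k-\omega\epsilon(1+\gamma)(\xi^k+\zeta^k)
+\omega\,\C{O}(\epsilon^2+\|R^k\|).\label{zeta}
\end{align}
Since $\ell^{k+1}=\ell^k+\omega\xi^k+\C{O}(\omega^2)$ and
$1-\ii\omega=\ee^{-\ii\omega}+\C{O}(\omega^2)$, we also have
\begin{equation}\label{chi}
\chi^{k+1}=\ee^{-\ii\omega}\chi^k+\ii\omega\epsilon(\xi^k+\zeta^k)
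+\omega\,\C{O}(\epsilon^2+\|R^k\|).
\end{equation}
Summing (\ref{zeta}) and (\ref{chi}) with the first bound in (\ref{Rk}) gives
\begin{equation}\label{crude}
\chi^k=\ee^{-\ii k\omega}\chi^0+\C{O}(\epsilon),\qquad
\zeta^k=\zeta^0+\C{O}(\epsilon).
\end{equation}
In particular, $|\chi^k|\ge\frac12$ when $m$ is large.

By (\ref{crude}), $\ell^k=\cos(k\omega-\arg\chi^0)+\C{O}(\epsilon)$. Thus
$|\ell^k|<\sqrt\epsilon$ for at most $c\sqrt\epsilon/\omega$ indices $k<m$.
We use the first bound in (\ref{Rk}) for these indices and the second bound
for the others to obtain
\begin{equation}\label{Rsum}
\omega\sum_{k=0}^{m-1}\|R^k\|
\le c\epsilon\big(\sqrt\epsilon+\vartheta(c\sqrt\epsilon)\big)=o(\epsilon).
\end{equation}

We now sum (\ref{zeta}) and (\ref{chi}) again over the whole period, this
time using (\ref{crude}) and (\ref{Rsum}). Note that
\[
\xi^k=\frac{\ee^{-\ii k\omega}\chi^0-\ee^{\ii k\omega}\overline{\chi^0}}{2\ii}
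+\C{O}(\epsilon),\qquad
\sum_{k=0}^{m-1}\ee^{\ii k\omega}=\sum_{k=0}^{m-1}\ee^{2\ii k\omega}=0 .
\]
The result is
\begin{align*}
\chi^m&=\chi^0+\ii\omega\epsilon\sum_{k=0}^{m-1}\ee^{\ii(k+1)\omega}(\xi^k+\zeta^k)
+o(\epsilon)=(1+\pi\epsilon)\chi^0+o(\epsilon),\\
\zeta^m&=\big(1-2\pi(1+\gamma)\epsilon\big)\zeta^0+o(\epsilon).
\end{align*}
In the same way, (\ref{reduced}), (\ref{yk}), (\ref{Rk}), and (\ref{crude})
give
\[
x^m=x^0-\omega\sum_{k=0}^{m-1}\ell^kJa+\C{O}(\epsilon)=x^0+\C{O}(\epsilon).
\]
Since $\pi>2$ and $\gamma>0$, we conclude that for large $m$,
\[
|\chi^m|\ge1+2\epsilon,\qquad|\zeta^m|\le1+o(\epsilon),\qquad
\epsilon\|x^m\|\le1+\C{O}(\epsilon^2).
\]
Hence $(x^m,\ell^m)\in\C{K}$, and the lemma is proved. \qed

\end{document}
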